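# Infinite Fold Cascades in a Hopf Texture Driven up to a Blow-Up Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a pseudospin Hopf texture in a surrogate of the reported Navier–Stokes blow-up show a few fold catastrophes of its preimage rings, followed by an unresolved burst. We treat the same equation analytically. We construct solutions of unit Hopf charge that stay smooth up to the singular time and undergo infinitely many nondegenerate Thom $A_2$ folds. Every sequence of ring counts allowed by creation and annihilation of pairs occurs, and the flow need not be axisymmetric. For the surrogate we characterize the compactly supported equivariant final states that can be reached smoothly. We also prove that its axial jet traps spin waves and produces arbitrarily long bursts of folds inside the collapsing core, with an explicit period.

---

*Introduction.—* OpenAI has reported a forced Navier–Stokes flow whose velocity becomes unbounded in a contracting core as $\tau=1-t$ tends to zero [1]. Niemi [2] asked what such a core does to the Hopf texture of a binary condensate. He derived an effective equation for the pseudospin and drove it with an explicit surrogate of the flow. His simulations show a $1\to3$ fold of the preimage rings, a $3\to5\to3$ cycle, and an irregular burst. They impose axial symmetry and end near $\tau=0.032$. A sequel finds related bifurcations numerically for a magnetic flux ring [3].

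These studies leave open whether a continuum solution can reach the singular time, how many folds it can undergo, and what the folds reveal about the flow. We address these questions for the full nonlinear equation of Ref. [2].

The closest rigorous results concern finitely many events in other equations. Enciso and Peralta-Salas realized prescribed vortex reconnections in the Gross–Pitaevskii equation [4], and there are analogues for Navier–Stokes vortex lines and stagnation points [5,6]. Here the sequence of events is infinite, the count is exact on all of space, and the equation is quasilinear with a singular drift.

We use several known ideas. Local Taylor analysis of vortex creation appears in Ref. [7]. Solving backward from a singular time, with data that are flat at the singularity, goes back to Merle and to Bourgain and Wang [8,9]. Energy estimates for Hamiltonian quasilinear Schrödinger equations by symbolic calculus are due to Feola and Iandoli [10]. The trapped waves are semiclassical packets in the sense of Hagedorn [11].

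*The drive.—* Let $(r,\varphi,z)$ be cylindrical coordinates. We call a smooth divergence-free field $U$ on $\mathbb R^3\times\{0<\tau\le1\}$ *tame* if each space–time derivative of $U$

- is bounded by a constant times a power of $1/\tau$, and
- is bounded uniformly in $\tau$ on $\{r\ge r_1\}$, for every $r_1>0$.

The surrogate of Ref. [2], without its numerical taper, is

$$
\begin{aligned}
U_r&=-\tau^{-1/2}Re^{-R^2/2}G'(Z),\qquad U_z=\tau^{-1/2-h}(2-R^2)e^{-R^2/2}G(Z),\\
U_\varphi&=\tau^{-1/2-h}\frac{R}{(1+R^2)^{1+h}}\Big(1+\frac{e^{-R^2/2}}{1+Z^2}\Big).
\end{aligned}\tag{1}
$$

Here $R=r/\ell_r$, $Z=z/\ell_z$, $\ell_r=\tau^{1/2}$, $\ell_z=\tau^{1/2-h}$, $G=(Z+j_0)e^{-Z^2/2}$, $h=0.005$ and $j_0=0.05$. It is the swirl $r(\tau+r^2)^{-1-h}e_\varphi$ plus terms carrying $e^{-R^2/2}$. Hence $|\partial^\alpha U|\le C_\alpha[1+(\tau+r^2)^{-A_\alpha}]$, and it is tame.

Genuine blow-up solutions can also be tame. Suppose that a Navier–Stokes flow has fixed compact support and a smooth compactly supported force, is smooth up to $\tau=0$ away from the origin, and satisfies $|U|\le C\tau^{-A}$. Rescaling to unit speed and applying parabolic regularity [12] bounds every derivative by a power of $1/\tau$. The support and smoothness properties are reported for the solution of Ref. [1], as recorded in Ref. [13], and its peak speed is described in Ref. [2] as growing like $\tau^{-1/2-h}$. Granting these properties, which we have not verified, the existence and cascade theorems below apply to that flow itself.

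*Pseudospin dynamics and fold criterion.—* In the units of Ref. [2], the unit vector $n$ obeys

$$
(\partial_t+W\cdot\nabla)n=\tfrac12\,n\times\Delta n-(\nabla\times b)\cdot\nabla n,\qquad W=U+\Delta U,\tag{2}
$$

where $b_i=\frac14\epsilon_{ijk}\,n\cdot(\partial_jn\times\partial_kn)$. By a *solution* we mean that $n-e_3$ is a smooth function of $\tau$ with values in every Sobolev space $H^m(\mathbb R^3)$, and that (2) holds for $\tau>0$. Its Hopf charge $Q_H$ is then constant. A texture is *equivariant* if it commutes with rotations about the third axis.

On a meridional half-plane, let $f$ be the texture in a complex chart centred at a target direction. A root of $f$ is a *nondegenerate fold* if the spatial derivative $Df$ has rank one and its left and right null vectors $\mathsf u,\mathsf v$ satisfy

$$\mathsf u\cdot D^2f[\mathsf v,\mathsf v]\ne0,\qquad \mathsf u\cdot\partial_\tau f\ne0 .$$

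This is the $A_2$ criterion of Refs. [2,14]. Equivalently, after the regular direction is eliminated, the roots form a curve $\tau=\Theta(q)$ with a nondegenerate critical point. A pair of opposite index is then created or annihilated, with separation $d^2=C_{\rm f}(\tau_c-\tau)+o(|\tau_c-\tau|)$ and $C_{\rm f}\neq0$. Such folds persist under $C^2$-small perturbations of $f$ and under multiplication by a nonvanishing function.

*Reaching the singular time.—* For the surrogate, $|\nabla W|\sim\tau^{-2-h}$, so the usual energy estimate gives no control as $\tau\to0$. We instead prescribe the final state and solve backward.

**Theorem 1.** *Let $U$ be tame, and let $n_*$ be a smooth texture equal to $e_3$ outside a compact set and near the axis. For some $T>0$, Eq. (2) has a unique solution on $[0,T]$ with $n=n_*$ at $\tau=0$. It is equivariant if $n_*$ is equivariant and $U$ is axisymmetric.*

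*For the surrogate, it suffices near the axis that $n_*-e_3$ vanish to infinite order on it. For equivariant $n_*$ this condition is also necessary.*

Existence and uniqueness are proved in Appendices A–C.

For necessity, note that at $\tau=0$ and $r>0$ the surrogate gives

$$W\cdot\nabla=r^{-4-2h}\,[4h(1+h)+r^2]\,\partial_\varphi .$$

All other terms of (2) are smooth. Along each ray from the axis, the smooth function $\partial_\varphi n_*$ therefore equals $r^{4+2h}$ times a smooth function. Since $2h\notin\mathbb Z$, it vanishes to infinite order. Equivariance gives $\partial_\varphi n_*=e_3\times n_*$, and $n_*=e_3$ on the axis by continuity from infinity. The claim follows.

In particular, the usual Hopfion profile, with $|n_1+in_2|\sim cr$ near the axis, can never be the final state of a smooth solution.

*Infinite fold cascades.—* Our main result concerns the target used in Ref. [2], the south pole.

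**Theorem 2.** *Let $U$ be tame, with no symmetry assumed, and let $0<\delta<1/3$. Let $n_0$ be a smooth equivariant texture of unit charge, equal to $e_3$ outside a compact set, whose south-pole preimage is a single regular ring. There are $T>\tau_*>0$ with the following property.*

*Take any infinite sequence of positive integers with $N_0=1$ and $|N_k-N_{k-1}|=2$. Take any times with $0<\sigma_1\le\tau_*$ and $0<\sigma_{k+1}\le\sigma_k/2$. Then Eq. (2) has a solution on $[0,T]$ such that:*

1. *$Q_H=1$, and $n$ stays within $\delta$ of $n_0$ in $W^{1,2}\cap W^{1,4}$.*
2. *In every meridional half-plane, as $\tau$ decreases from $T$ to $0$, the total number of south-pole preimages takes exactly the successive values $N_0,N_1,N_2,\dots$*
3. *The $k$th change is a single nondegenerate fold, at a time in the window $|\tau/\sigma_k-1|\le\delta$. There are no other degenerate roots for $\tau>0$.*
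4. *Between windows $k$ and $k+1$, the preimage consists of exactly $N_k$ disjoint smooth rings.*

*If $U$ is axisymmetric, the solution is equivariant.*

The norm in item 1 controls the Faddeev–Skyrme energy. Taking $N_k=1,3,1,3,\dots$ gives endless creation and annihilation, while $N_k=2k+1$ gives an unbounded number of rings.

The mechanism is as follows. Near a ring of radius $r_0$ we choose the final state

$$f_*=(r-r_0)-\frac{i\,\gamma(z)}{2r_0},\tag{3}$$

with $\gamma$ vanishing to infinite order at $z=0$. The drive and the Skyrme term are transport terms and cannot change $\operatorname{Im}f$ at that point. The spin stiffness changes it at the rate $1/(2r_0)$, through the curvature of the ring. The roots therefore lie on a curve $\tau\approx\gamma(z)$, and each positive extremum of $\gamma$ becomes a fold. Appendix D gives the proof.

*Fold bursts inside the core.—* The cascade above is encoded in the texture. There is also a fold mechanism that is due to the drive. A spin wave running against the axial jet of $W$ can be at rest where the jet is fastest, and the jet then confines it radially. Two radial modes beat against each other and repeatedly create and destroy preimage rings of the north pole.

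Let $Z_*\simeq0.975$ be the point where $G$ is maximal, and put $G_*=G(Z_*)\simeq0.637$.

**Theorem 3.** *Let $n^0$ be an equivariant solution constructed in Theorem 1 for the surrogate, and fix $m$. For every sufficiently small $\tau_1$ there is an equivariant solution $n$ on $[\tau_2,T]$, with $\tau_2=\tau_1(1-o(1))$, such that $\|n-n^0\|_{H^m}\le\tau_1$ at the starting time $\tau=T$ and the following holds.*

*During $[\tau_2,\tau_1]$ the north-pole preimage undergoes a train of at least $\tau_1^{-h/2}$ pair creations, alternating with annihilations. All are nondegenerate folds located at $r\asymp\tau_1^{1+h/2}$ and $z=(Z_*+o(1))\ell_z$. Successive creations in the train are separated by*

$$\Delta t=\frac{\pi\,(1+o(1))}{16\sqrt3\,G_*}\;\tau_1^{2+h}\approx0.178\,\tau_1^{2+h}.\tag{4}$$

To leading order the period is $\pi/(2\omega)$, where $\omega^2=-W_z\,\partial_r^2W_z$ is evaluated at the fastest point of the jet. It depends on the flow alone. The proof is in Appendix E.

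*Summary and outlook.—* The folds seen numerically in Ref. [2] exist in the continuum equation. They can continue indefinitely at unit Hopf charge, in any order, up to the singular time, and without axial symmetry.

The theorems also show what a fold record can detect. Theorem 2 holds for $U=0$. Conversely, a final state with a regular ring gives, by Theorem 1, a solution with no south-pole folds near the blow-up. An accumulation of folds is thus neither necessary nor sufficient for a singular flow. The period (4), on the other hand, measures the strength of the collapsing jet.

Our solutions are constructed, and $T$ may be short. We do not certify the particular trajectory computed in Ref. [2], which starts from a relaxed Hopfion at $\tau=4$. The infinite cascade takes place on the Hopfion's ring, while the core bursts are finite, have small amplitude and concern the opposite pole. Whether the relaxed Hopfion develops an infinite cascade inside the core remains open.

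## Appendix

Throughout, $\|\cdot\|$ is the $L^2(\mathbb R^3)$ norm, and $O(\tau^\infty)$ means $O(\tau^L)$ for every $L$. We identify $\mathbb R^2$ with $\mathbb C$, and the rotation $J$ through $\pi/2$ with $i$.

## A. Hamiltonian form near the final state

Put

$$e(Q)=\tfrac14\sum_j|Q_j|^2+\tfrac14\sum_{j<k}|Q_j\times Q_k|^2,\qquad E[n]=\int e(\nabla n)=\int\big(\tfrac14|\nabla n|^2+|b|^2\big).$$

For a tangent variation, $\delta b=\frac12\nabla\times[n\cdot(\delta n\times\nabla n)]$. Hence (2) reads

$$(\partial_\tau-W\cdot\nabla)n=n\times\frac{\delta E}{\delta n}.$$

The products $Q_j\times Q_k$ are affine along rank-one lines, so

$$e''(Q)[\xi\otimes w,\xi\otimes w]\ge\tfrac12|\xi|^2|w|^2.\tag{5}$$

*A weight.* If $n_*=e_3$ for $r\le2r_1$, let $\varrho(r)$ be smooth and nondecreasing, equal to $0$ for $r\le r_1$ and to $1$ for $r\ge2r_1$. For the surrogate, take instead $\varrho=r^2/(1+r^2)$. Call a function *$\varrho$-flat* if it and each of its derivatives is $O(\varrho^L)$ for every $L$. In both cases $n_*-e_3$ is $\varrho$-flat, and

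$$|\partial^\alpha W|\le C_\alpha(\tau+\varrho)^{-A_\alpha}.\tag{6}$$

Multiplication by derivatives of $W$ therefore preserves $\varrho$-flatness.

*An approximate solution.* Differentiating (2) at $\tau=0$, off the axis, determines the Taylor coefficients of a solution one after another. Those of positive order are $\varrho$-flat and are supported in the support of $n_*-e_3$. The series has unit length to all orders, because the equation implies $(\partial_\tau-W\cdot\nabla)|n|^2=0$.

Sum the series by Borel's lemma in the space of $\varrho$-flat functions, and normalize. This gives a texture $\bar n$, equal to $n_*$ at $\tau=0$, for which $\bar n-e_3$ is compactly supported and $\varrho$-flat. It satisfies (2) up to an error all of whose derivatives are $O(\tau^\infty)$.

*A frame.* Define $\mathsf R(x,\tau)\in SO(3)$ by $\mathsf R=I$ on the axis and

$$\partial_r\mathsf R\,w=(\bar n\times\partial_r\bar n)\times\mathsf Rw\qquad(w\in\mathbb R^3)$$

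along horizontal rays. Then $\mathsf Re_3=\bar n$. The frame is smooth with bounded derivatives, and $\mathsf R-I$ is $\varrho$-flat because $\varrho$ is nondecreasing. By (6), the vector $\varpi$ defined by $\mathsf R^{-1}(\partial_\tau-W\cdot\nabla)\mathsf R=\varpi\times$ is also $\varrho$-flat.

Write $n=\mathsf R\,c(u)$ with $u\in\mathbb R^2$, using the equal-area chart

$$c(u)=\big(\sqrt{1-|u|^2/4}\;u,\ 1-|u|^2/2\big).$$

Since $c'Jc'^{\,\mathsf T}=c\times$, the equation becomes

$$\partial_\tau u=W\cdot\nabla u+J\mathcal E(u).\tag{7}$$

Here $\mathcal E$ is the Euler–Lagrange expression of the density

$$g(x,\tau,u,\nabla u)=e\big(\nabla(\mathsf R\,c(u))\big)+\varpi\cdot c(u).$$

For $|u|,|\nabla u|\le1$ we have the following properties.

- All derivatives of $g$ are bounded.
- The linearization $\mathcal E'(u)$ is real and formally self-adjoint. By (5), its principal symbol is at least a positive constant times $|\xi|^2I$.
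- The density $g$ differs by a $\varrho$-flat function from the one with $\mathsf R=I$, for which $\mathcal E'(0)=-\frac12\Delta$.
- The function $\mathcal E(0)$ has compact support in $x$, and all its derivatives are $O(\tau^\infty)$.

If $U$ is axisymmetric and $n_*$ is equivariant, all these constructions commute with rotations.

## B. An estimate uniform in the singular drive

**Lemma.** *There is an absolute integer $d_0$ with the following property. Let $\mathcal H(\tau)$ be a real, formally self-adjoint, second-order $2\times2$ differential operator with principal symbol $l\ge c_0|\xi|^2I$. Let $\zeta(x,\tau)>0$. Suppose that*

$$\zeta,\qquad \zeta W,\qquad W\cdot\nabla\zeta,$$

*the coefficients of $\mathcal H$, and the coefficients of $\zeta^{-2}(l-\frac12|\xi|^2I)$ have space–time derivatives up to order $d_0$ bounded by $B$. If $0\le\varepsilon\le1$ and*

$$\partial_\tau v=W\cdot\nabla v+(J-\varepsilon)\mathcal Hv+\mathcal G,$$

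*then for $0<\tau'<\tau\le1$*

$$\|v(\tau)\|\le C(c_0,B)\Big(\|v(\tau')\|+\int_{\tau'}^{\tau}\|\mathcal G\|\Big).$$

*Proof.* We use the Weyl composition formula, the $L^2$ boundedness of order-zero operators, and Gårding's inequality [15]. These require finitely many symbol seminorms, which fixes $d_0$.

Put $\lambda=\sqrt{\det l}$ and $s=l/\lambda$. The matrix $s$ is symmetric with determinant one, so

$$sJs=J.\tag{8}$$

Let $\chi$ be a cutoff equal to $0$ below $1$ and to $1$ above $2$. Define

$$\sigma=I+\chi(|\xi|/\Lambda)(s-I),\qquad a=\zeta^{-2}(\sigma-I),\qquad S=I+\zeta\operatorname{Op}(a)\,\zeta .$$

The matrix $s$ is a smooth function of $l/|\xi|^2$ and equals $I$ when $l=\frac12|\xi|^2I$. Thus $a$ and $\partial_\tau a$ are symbols of order zero with controlled seminorms.

The operator $S$ is real and symmetric. Its symbol is $\sigma$ up to order $-2$, since the first-order corrections from the two factors $\zeta$ cancel. In operator norm,

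$$S=\operatorname{Op}(\sigma^{1/2})^2+O(\Lambda^{-1}),\qquad \operatorname{Op}(\sigma^{-1/2})\operatorname{Op}(\sigma^{1/2})=I+O(\Lambda^{-1}).$$

We fix $\Lambda$ so large that $\langle Sv,v\rangle\asymp\|v\|^2$.

Since $\nabla\cdot W=0$,

$$
\frac{d}{d\tau}\langle Sv,v\rangle=\big\langle\big(\partial_\tau S+[S,W\!\cdot\!\nabla]+SJ\mathcal H-\mathcal HJS\big)v,v\big\rangle-2\varepsilon\langle S\mathcal Hv,v\rangle+2\langle S\mathcal G,v\rangle .
$$

The operator $\partial_\tau S$ is bounded. We treat the other terms in turn.

*The drift.* We have

$$[S,W\cdot\nabla]=\zeta\operatorname{Op}(a)\,(\zeta W\cdot\nabla)-(\zeta W\cdot\nabla+W\cdot\nabla\zeta)\operatorname{Op}(a)\,\zeta .$$

Both terms have order one and the same principal symbol. The drift enters them only through $\zeta W$ and $W\cdot\nabla\zeta$. The commutator is therefore bounded by $C(c_0,B)$.

*The dispersion.* Because $\mathcal H$ is real and symmetric, its Weyl symbol is $l+i\beta J$ up to order zero, with $\beta$ a real scalar linear in $\xi$. For $|\xi|\ge2\Lambda$, the second-order symbol of $SJ\mathcal H-\mathcal HJS$ is $sJl-lJs=0$, by (8). At first order the terms containing $\beta$ cancel, since $J^2=-I$. What remains is $1/(2i)$ times

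$$\{s,Jl\}-\{lJ,s\}=\sum_j\big[\partial_{x_j}\lambda\;\partial_{\xi_j}(sJs)-\partial_{\xi_j}\lambda\;\partial_{x_j}(sJs)\big],$$

which vanishes by (8). So this operator is bounded as well.

*The damping.* The matrices $\sigma$ and $l$ commute and are positive. Gårding's inequality gives $\langle S\mathcal Hv,v\rangle\ge-C\|v\|^2$.

Gronwall's inequality completes the proof. ∎

## C. Solving backward from the singular time

Give $\partial_\tau^a\nabla^b$ the weight $2a+b$, and put

$$|u|_p=\sum_{2a+b\le p}\|\partial_\tau^a\nabla^bu\|.$$

Fix $k_0=\max(6,d_0+2)$ and $p_0=2k_0$. Take $\zeta=(\tau+\varrho)^M$, with $M$ so large that (6) gives the bounds on $\zeta W$ and $W\cdot\nabla\zeta$ required in the Lemma. Put $L_0=2M+d_0$, and consider the condition

$$|u|_{p_0}\le\tau^{L_0}.\tag{9}$$

For $\mathcal H=\mathcal E'(u)$, the coefficients of $l-\frac12|\xi|^2I$ are a $\varrho$-flat term plus a term of size $O(|u|+|\nabla u|)$. Under (9) and for small $\tau$, the Lemma therefore applies, with a uniform constant, to $\mathcal E'(u)$ and to averages of such operators.

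**Proposition.** *There are $L_1$, $T_0>0$ and exponents $A_k$ with the following property. Let $T\le T_0$. Suppose that $|F|_p=O(\tau^\infty)$ for all $p$, and that $|F|_{p_0}\le\tau^{L_1}$ on $(0,T]$. Then*

$$\partial_\tau u=W\cdot\nabla u+J[\mathcal E(u)-\mathcal E(0)]+F\tag{10}$$

*has a unique smooth solution on $[0,T]$ obeying (9). For all $k$ and $L\ge A_k$,*

$$|u|_{2k}\le C\,\tau^{L-A_k}\sup_{(0,T]}\tau^{-L}|F|_{2k}.\tag{11}$$

*The constant is independent of $F$ for $k\le k_0$. For $k>k_0$ it depends on $F$ only through $\sup|u|_{2k-2}$.*

*Proof.* Replace $J$ by $J-\varepsilon$. Replace $F$ by $F_\varepsilon=\chi(\tau/\varepsilon)F$, so that $|F_\varepsilon|_{2k}\le C\tau^{-k}|F|_{2k}$. Set $u=0$ for $\tau\le\varepsilon$.

The matrix $(J-\varepsilon)l$ has negative trace and positive determinant, so the new system is parabolic in the sense of Petrovskii. Such a system has a unique local solution, smooth with values in every $H^m$. It continues as long as a high Sobolev norm stays bounded and $(u,\nabla u)$ stays in the range where the system is uniformly parabolic [16].

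We estimate this solution uniformly in $\varepsilon$, assuming (9).

*Lowest order.* Write $\mathcal E(u)-\mathcal E(0)=\big(\int_0^1\mathcal E'(\theta u)\,d\theta\big)u$. The Lemma gives $\|u\|\le C\int_0^\tau\|F\|$, which is (11) for $k=0$.

*Products.* Apply a derivative of weight at most $2k$ to $\mathcal E(u)-\mathcal E(0)$. The result is a sum of products of derivatives of $u$, with bounded coefficients. In each product, all factors but one have weight at most $k+2$. We bound those factors in $L^\infty$ by $|u|_{k+4}$, and the remaining one in $L^2$.

The constants below may thus depend on $\sup|u|_{k+4}$. This is controlled by (9) when $k\le k_0$, and by $\sup|u|_{2k-2}$ when $k>k_0$.

*Time derivatives.* The function $v_k=\partial_\tau^ku$ satisfies the equation of the Lemma with $\mathcal H=\mathcal E'(u)$ and

$$\|\mathcal G\|\le C\big(|u|_{2k}+\tau^{-A}|u|_{2k-1}+|F_\varepsilon|_{2k}\big).\tag{12}$$

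Indeed, the terms in which all $k$ derivatives fall on one factor $u$, $\nabla u$ or $\nabla^2u$ make up $\mathcal E'(u)v_k$. In the other terms each factor has weight at most $2k$. The terms $\partial_\tau^aW\cdot\nabla v_{k-a}$ with $a\ge1$ have weight at most $2k-1$.

*Space derivatives.* Apply $\partial_\tau^a\nabla^b$, with $2a+b\le2k-2$, to the equation, and solve for the term of highest spatial order. The $L^2$ estimate for strongly elliptic systems gives

$$\|\nabla^{b+2}v_a\|\le C\big(\|\nabla^bv_{a+1}\|+\tau^{-A}|u|_{2k-1}+|F_\varepsilon|_{2k}\big).$$

Iterating,

$$|u|_{2k}\le C\big(\|v_k\|+\tau^{-A}|u|_{2k-1}+|F_\varepsilon|_{2k}\big).\tag{13}$$

*Closing the estimate.* A derivative of odd weight contains a spatial derivative, so interpolation gives $|u|_{2k-1}\le C|u|_{2k}^{1/2}|u|_{2k-2}^{1/2}$. Young's inequality then turns (12) and (13) into

$$|u|_{2k}+\|\mathcal G\|\le C\big(\|v_k\|+\tau^{-2A}|u|_{2k-2}+|F_\varepsilon|_{2k}\big).$$

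The singular factor now multiplies only a norm of lower order. The Lemma, Gronwall's inequality and induction on $k$ give (11).

Choose $L_1=L_0+A_{k_0}+1$. Then $|u|_{p_0}\le C\tau^{L_0+1}$, which improves (9) for small $T_0$. By continuity, the solution exists on $[0,T]$ and obeys (11) uniformly in $\varepsilon$. A subsequence converges locally, with all derivatives, to a solution of (10) with the same bounds. Uniqueness follows by applying the Lemma to a difference. ∎

*Proof of existence and uniqueness in Theorem 1.* Take $F=J\mathcal E(0)$, and choose $T\le T_0$ so small that $|F|_{p_0}\le\frac12\tau^{L_1}$. Then (10) is (7), and $u$ is $O(\tau^\infty)$ with all derivatives.

Any other solution with the same final state has the same Taylor coefficients at $\tau=0$. This holds off the axis by (2), and everywhere by continuity. It therefore obeys (9) for small $\tau$ and coincides there with ours. For $\tau$ bounded away from zero, $\zeta$ is bounded below, and the Lemma propagates the equality. Equivariance follows from uniqueness. ∎

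The time $T$ and all these bounds are uniform over a family of final states that is bounded in $C^\infty$ and equals $e_3$ outside a common compact set disjoint from the axis.

## D. Construction of the cascade

Write $n_1+in_2=(1-n_3)e^{i\varphi}f$. Translate along the axis so that the ring of $n_0$ is at $(r,z)=(r_0,0)$. We assume that its index is $-1$. For the other index, replace $z$ by $-z$ in the formulas below.

*Step 1: preparing the texture.* Let $\gamma_0(z)=\operatorname{sgn}(z)e^{-1/|z|}$. We modify $n_0$ equivariantly in two thin tubes.

Near the axis, where $n_0-e_3=O(r)$, we cut it off to $e_3$.

Near the ring, $f$ has the same winding number as $(r-r_0)-iz$. By rescaling one fixed interpolation, we make $f$ equal to this linear function near the ring, without new zeros and with a gradient bound independent of the tube radius. In a smaller disc we interpolate convexly from $z$ to $\gamma_0(z)/(2r_0)$, which has the same sign.

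The resulting texture $\tilde n_0$ has a single root, near which it has the form (3) with $\gamma=\gamma_0$. Its gradient stays bounded as the tubes shrink. It is therefore as close to $n_0$ as we wish, both uniformly and in $W^{1,2}\cap W^{1,4}$, and it has unit charge.

*Step 2: encoding the sequence.* Let $\alpha_1>\alpha_2>\cdots$ be the times $\sigma_k$ at which $N_k$ increases, and $\beta_1>\beta_2>\cdots$ those at which it decreases. Since $N_k\ge1$, there are infinitely many $\alpha_j$, and $\beta_j\le\alpha_j/2$. If there is no $j$th decrease, put $\beta_j=-\alpha_j$.

Let $K$ be a large integer and $\tau_*=e^{-K-2}$. In the variable $y=1/z$ define $P_K(y)=e^{-y}$ and, for $j\ge1$,

$$
\begin{aligned}
P_k(y)&=\beta_j+\tfrac18|\beta_j|(y-k)^2&&\text{for }k=K+2j-1,\\
P_k(y)&=\alpha_j-\tfrac18\alpha_j(y-k)^2&&\text{for }k=K+2j.
\end{aligned}
$$

We call the integers $k>K$ *nodes*. Let $\theta$ be smooth and nondecreasing, equal to $0$ below $1/4$ and to $1$ above $3/4$. On $[k,k+1]$, for $k\ge K$, set

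$$\Gamma(y)=\big(1-\theta(y-k)\big)P_k(y)+\theta(y-k)P_{k+1}(y).$$

Put $\gamma(z)=\Gamma(1/z)$ for $0<z\le1/K$, and $\gamma=\gamma_0$ elsewhere.

On each such interval, the three terms of

$$\Gamma'=\theta'(P_{k+1}-P_k)+(1-\theta)P_k'+\theta P_{k+1}'$$

have the same sign. Consequently $\Gamma$ is monotone between nodes, and

$$|\Gamma'|\ge\tfrac29\operatorname{dist}(y,\text{nodes})\,|\Gamma|\qquad(y\ge K).\tag{14}$$

Within distance $1/4$ of a node where $\Gamma>0$, the quantity $|(\log\Gamma)''|$ is bounded below by an absolute constant.

The geometric decay of the times gives $|\Gamma^{(m)}(y)|\le C_m2^{-y/2}$. Hence $\gamma$ is smooth and vanishes to infinite order at $0$. Moreover $\gamma\to\gamma_0$ in $C^\infty$ as $K\to\infty$, uniformly over all the sequences.

Define $n_*$ by replacing $\gamma_0$ with $\gamma$ near the ring, using a fixed cutoff in $r$ for the difference. It has the form (3) near $(r_0,0)$, and all its roots lie on the segment $r=r_0$, $0\le z\le1/K$. Theorem 1 gives solutions with these final states. Their lifespan and bounds are independent of $K$ and of the sequences.

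*Step 3: reduction to one variable.* At a south-pole preimage, Eq. (2) gives, for $\tilde f=e^{i\varphi}f$,

$$\partial_\tau\tilde f=V\cdot\nabla\tilde f+\tfrac i2\Delta\tilde f,\qquad V=W+\nabla\times b.$$

At $\tau=0$ and $(r,z)=(r_0,0)$, Eq. (3) gives $V\cdot\nabla\tilde f=e^{i\varphi}V_r$ and $\Delta\tilde f=e^{i\varphi}/r_0$. Therefore

$$\partial_\tau\operatorname{Im}f=\frac1{2r_0}$$

at this point, for every $\varphi$ and every drive.

In a small box $|r-r_0|,|z|\le z_1$, and for small $\tau$, solve $\operatorname{Re}f=0$ for $r$. On the resulting surface,

$$2r_0\operatorname{Im}f=\tau B(z,\varphi,\tau)-\gamma(z),\qquad B(0,\varphi,0)=1,$$

with $B$ smooth. By the implicit function theorem, the roots in the box with $\tau>0$ are exactly the solutions of

$$\tau=\Theta(z,\varphi):=\gamma(z)\,w(z,\varphi),\qquad\gamma(z)>0.\tag{15}$$

Here $w=1+O(z)$, and its first two derivatives are uniformly bounded. We take $z_1$ so small that $\partial_z\Theta>0$ on $[1/K,z_1]$, which is possible because $\gamma'/\gamma=z^{-2}$ there.

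Next we decrease $T$ so that there are no roots outside the box, $T<\Theta(z_1,\varphi)$, and the solution stays close to $n_*$. These choices are independent of $K$. Finally we take $K$ large, with $\tau_*<T/2$.

*Step 4: counting.* The first two $y$-derivatives of $\log w$ are $O(y^{-2})$. By (14), a critical point of $\Theta$ in $\{\gamma>0\}$ must lie within $O(k^{-2})$ of a node $k$ with $\Gamma(k)>0$. The lower bound on $|(\log\Gamma)''|$ shows that each such node has exactly one critical point nearby, and that it is nondegenerate.

The critical values are

$$\hat\alpha_j=\alpha_j\big(1+O(K^{-1})\big),\qquad\hat\beta_j=\beta_j\big(1+O(K^{-1})\big),$$

the latter for $\beta_j>0$ only. For large $K$ they lie in the required windows, which are disjoint because $\delta<1/3$.

Summing over the monotone branches of $\Theta$, the number of roots at a noncritical time is

$$1+2\,\#\{j:\hat\alpha_j>\tau\}-2\,\#\{j:\hat\beta_j>\tau\}.$$

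This is the prescribed sequence. Each change occurs at one nondegenerate critical point of (15), and so is a nondegenerate fold.

Outside the windows the roots are simple and ordered by $z$. They depend smoothly and periodically on $\varphi$, and thus form disjoint rings. Item 1 follows from Step 1 and the choices of $T$ and $K$. This proves Theorem 2. ∎

## E. Trapped spin waves and the burst period

*The trap.* Fix $\tau_1$ and put $t_1=1-\tau_1$. Use the frozen similarity variables

$$X=(x_1,x_2)/\ell_r(\tau_1),\qquad Z=z/\ell_z(\tau_1),\qquad\vartheta=(t-t_1)/\tau_1 .$$

For $|\vartheta|\le1/2$, the functions $\tau_1^{3/2+h}W_z$, $\tau_1^2W_r/r$ and $\tau_1^{2+h}W_\varphi/r$ have uniformly bounded derivatives in these variables. They are invariant under rotations of $X$.

Since $(2-R^2)e^{-R^2/2}=2-2R^2+\frac34R^4+\cdots$, at $\vartheta=0$ we have

$$\tau_1^{3/2+h}W_z=\big(-8+12|X|^2+O(|X|^4)\big)G(Z)+O(\tau_1^{2h}),$$

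also after differentiation. The maximum of $G$ is nondegenerate. So $W_z$ has a critical point on the axis at $z_c=Z_c\,\ell_z(\tau_1)$, with $Z_c=Z_*+O(\tau_1^{2h})$. At this point and at time $t_1$, put

$$p=-W_z>0,\qquad\omega=\big(p\,\partial_r^2W_z\big)^{1/2}=8\sqrt3\,G_*\,\tau_1^{-2-h}\big(1+O(\tau_1^{2h})\big).\tag{16}$$

The linearization of (2) at $e_3$ is $i\partial_t\psi=-\frac12\Delta\psi-iW\cdot\nabla\psi$. We seek an equivariant solution

$$\psi=e^{ipz-i\Phi(t)}\phi(y,\eta,s),\qquad y=\omega^{1/2}(x_1,x_2),\quad\eta=\frac{z-z_c}{\tau_1},\quad s=\omega(t-t_1).$$

Choose $\dot\Phi=\frac12p^2+p\,[W_z]_c+[W_\varphi/r]_c$, where $[\cdot]_c$ is the value at $(r,z)=(0,z_c)$ at time $t$. Then

$$i\partial_s\phi=H_0\phi+\mathcal P\phi,\qquad H_0=-\tfrac12\Delta_y+\tfrac12|y|^2,$$

with

$$
\begin{aligned}
\omega\mathcal P={}&-\frac{\partial_\eta^2}{2\tau_1^2}-\frac{i(p+W_z)}{\tau_1}\partial_\eta-\frac{iW_r}{r}\,y\cdot\nabla_y\\
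&+\Big(pW_z-p[W_z]_c-\tfrac12\omega^2r^2\Big)+\Big(\frac{W_\varphi}{r}-\Big[\frac{W_\varphi}{r}\Big]_c\Big).
\end{aligned}
$$

Put $s_*=\pi\tau_1^{-h/2}$ and restrict to $0\le s\le s_*+1$. With $Y=Z-Z_c$, we have

$$X=O(\tau_1^{(1+h)/2})\,y,\qquad Y=\tau_1^{1/2+h}\eta,\qquad\vartheta=O(\tau_1^{1+h})\,s .$$

By Taylor's formula, the coefficients of the five terms of $\mathcal P$ are bounded, in order, by constants times

$$
\tau_1^h,\qquad\tau_1^{-1/2}\big(|X|^2+Y^2+|\vartheta|\big),\qquad\tau_1^h,
$$

$$
\tau_1^{-1-h}\big(Y^2+|X|^2|Y|+|X|^4+|\vartheta|(|X|^2+|Y|)\big),\qquad|X|^2+|Y| .
$$

Each is $O(\tau_1^h)$ times a polynomial in $|y|$ and $|\eta|$. The integral form of the remainders gives the same bound for derivatives in $(y,\eta,s)$.

*The beat.* The functions $(y_1+iy_2)e^{-|y|^2/2}$ and $(y_1+iy_2)(|y|^2-2)e^{-|y|^2/2}$ are eigenfunctions of $H_0$, with eigenvalues $2$ and $4$. Therefore

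$$\phi_0=(y_1+iy_2)\,e^{-|y|^2/2-\eta^2-4is}\Big[|y|^2-2+e^{i(\kappa(\eta)+2s)}\Big],\qquad\kappa(\eta)=\frac{2\eta}{1+\eta^2},$$

solves $i\partial_s\phi_0=H_0\phi_0$. Its zeros off the axis are given by

$$\kappa(\eta)+2s=k\pi,\qquad|y|^2=2-(-1)^k,\qquad k\in\mathbb Z .$$

The function $\kappa$ has the nondegenerate extrema $\kappa(\pm1)=\pm1$. So $\phi_0$ has nondegenerate folds, with creations at $2s=k\pi-1$ and annihilations at $2s=k\pi+1$. Successive creations are separated by $\pi/2$ in $s$.

To correct for $\mathcal P$, define

$$\phi_{j+1}(s)=-i\int_0^se^{-i(s-s')H_0}\mathcal P\phi_j(s')\,ds',\qquad\phi=\sum_{j<j_1}\phi_j .$$

The group $e^{-isH_0}$ is periodic and acts continuously on Schwartz space. Hence $\phi_j=O(\tau_1^{jh/2})$ in every Schwartz seminorm, together with its $s$-derivatives. Thus $\phi=\phi_0+O(\tau_1^{h/2})$, and $\phi$ solves its equation up to $O(\tau_1^{j_1h/2})$.

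*The nonlinear solution.* Let $\tau_2$ correspond to $s=s_*$. Let $\theta(s)$ be a cutoff equal to $1$ for $s\le s_*$ and to $0$ for $s\ge s_*+1$. For $\tau\le\tau_1$ and a large exponent $L$, put

$$u_{\rm p}=\tau_1^L\,\theta\,e^{ipz-i\Phi}\phi,\qquad F_1=\tau_1^L\,(\partial_\tau\theta)\,e^{ipz-i\Phi}\phi,$$

and extend $F_1$ by zero. Below, $A$ denotes exponents independent of $j_1$ and $L$. Each fixed norm $|\cdot|_q$ of $u_{\rm p}$ and $F_1$ is $O(\tau_1^{L-A})$.

Apply the Proposition, in the frame belonging to $n^0$, with $F=J\mathcal E(0)+F_1$. The solution $u$ exists on $[0,T]$ and is equivariant by uniqueness. For $\tau\ge\tau_2$ the force $F_1$ vanishes, so $n=\mathsf R\,c(u)$ is an exact solution of (2) there.

The Lemma bounds the $L^2$ distance from $n$ to $n^0$ by $C\int\|F_1\|=O(\tau_1^{L-A})$. For large $L$, Eq. (11) bounds $n-e_3$ in $H^{m+1}$ uniformly in $\tau_1$. Interpolation gives $\|n-n^0\|_{H^m}\le\tau_1$ at $\tau=T$.

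On $\tau\le\tau_1$, the function $u_{\rm p}$ satisfies (10) up to four errors in $L^2$:

- the truncation error, of size $O(\tau_1^{L+j_1h/2-A})$;
- the quadratic terms, of size $O(\tau_1^{2L-A})$;
- the term $\mathcal E(0)$, of size $O(\tau_1^\infty)$;
- the term $(\mathcal E'(0)+\frac12\Delta)u_{\rm p}$, of size $O(\tau_1^\infty)$, because its coefficients vanish to infinite order on the axis and the packet has radial width $\omega^{-1/2}$.

Given any $L'$, choose first $j_1$ and then $L$ large. The Lemma gives $\|u-u_{\rm p}\|=O(\tau_1^{L+L'})$, while (11) gives $|u-u_{\rm p}|_{p_0}=O(\tau_1^{L-A})$.

Interpolate these bounds on the slab $\tau_2\le\tau\le\tau_1$. Removing the phase and passing to the variables $(y,\eta,s)$ costs only a fixed power of $\tau_1$. Since $\mathsf R-I$ vanishes to infinite order on the axis, for large $L'$ we obtain

$$\tau_1^{-L}e^{-ipz+i\Phi}(n_1+in_2)=\phi_0+o(1)$$

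in $C^2$, on bounded sets of $(y,\eta)$ and uniformly for $0\le s\le s_*$. Here $n_3$ is close to $1$, so the zeros are north-pole preimages.

The folds of $\phi_0$ therefore persist, with $s$ shifted by $o(1)$. There are at least $\tau_1^{-h/2}$ creations in the window, separated in time by $(1+o(1))\pi/(2\omega)$. Together with (16), this proves Theorem 3. ∎
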